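\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Lipschitz cutoffs and\\
BV functions with zero boundary values\\
on metric spaces
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 31E05, 26B30.
\hfill\break {\it Keywords\,}: metric measure space, bounded variation,
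zero boundary values, covering argument, outer capacity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a complete metric space with a doubling measure and a Poincar\'e inequality,
a theorem of Lahti identifies the $\BV$ functions with zero boundary values on an
arbitrary set as the norm limits of $\BV$ functions compactly supported in that set.
We give a short proof based on coverings by balls and lower semicontinuity.
It uses no capacities, no quasi-semicontinuity, and no structure theory of sets of
finite perimeter. We then deduce that the variational $\BV$-capacity is an outer capacity.
\end{abstract}

\section{Introduction}

One can express that a function has zero boundary values on a set $D$ in two ways:
it vanishes in a precise pointwise sense outside $D$, or it is a limit of functions with
compact support in $D$. Let $(X,d,\mu)$ be a complete metric space with a doubling measure
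and a Poincar\'e inequality; the terminology is explained in Section \ref{sec:def}.
For Newton-Sobolev functions on open subsets of $X$ the two conditions agree, see
\cite[Theorem 4.8]{S} and \cite[Section 5.4]{BB}.

For functions of bounded variation, Lahti and Shanmugalingam \cite[Theorem 6.9]{LaSh2}
obtained such a result for open sets, under an extra hypothesis on the space or the boundary.
Lahti \cite[Theorem 3.16]{L} then proved it for every $D\subset X$, and used it to study
variational capacities; see \cite{L-SBV} for further applications.
The purpose of this paper is to give a simpler proof of Lahti's theorem in its full generality.
The statement is Theorem \ref{thm:main} below. In Theorem \ref{thm:outer} we show that another
result of \cite{L}, the outer capacity property of $\rcapa_{\BV}$, follows directly from it.

The proof in \cite{L}, which is the only earlier one known to us, rests on the
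quasi-semicontinuity of $\BV$ functions. This comes from the main theorem of \cite{LaSh},
and from \cite{CDLP} in Euclidean spaces. That proof also uses the outer regularity of the
$1$-capacity, the comparison of capacity and Hausdorff measure \cite{HaKi}, a pointwise
convergence result for norm convergent sequences \cite[Lemma 4.2]{LaSh}, the Leibniz rule for
a product of two $\BV$ functions \cite{KKST3}, and Ambrosio's representation of the
perimeter measure \cite{A}.

We use none of these results. After a truncation, one has a function $v$ for which
$\{v\neq 0\}$ has density zero at essentially every point outside $D$. The Poincar\'e inequality
lets us cover $\supp v\setminus D$ by balls $B_i$, of radii $r_i$, for which
$\sum_i r_i^{-1}\int_{2B_i}|v|\,d\mu$ is small. Cutting $v$ off in these balls splits it into
two pieces whose total variations add up to barely more than that of $v$.
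One piece is close to $v$ in $L^1$, so by lower semicontinuity it accounts for nearly all of
this sum. Hence the other piece is small in the $\BV$ norm.
The converse implication follows from the classical boxing argument, which we give in full.

\section{Definitions and notation}\label{sec:def}

This section fixes the setting and lists the standard facts on which the proof depends.

We work in a complete metric space $(X,d)$ with a Borel regular outer measure $\mu$.
For an open ball $B=B(x,r)$ we write $aB:=B(x,ar)$. The measure is assumed to be doubling:
$0<\mu(2B)\le C_d\,\mu(B)<\infty$ for all balls $B$. Closed bounded sets are then compact.
The \emph{$5$-covering lemma} says that every family of balls with bounded radii has a countable
disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the family, see
\cite[Theorem 1.2]{Hei}. Here and below, countable families may be finite.

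For $A\subset X$ and $R>0$, let $\mathcal H_R(A)$ be the infimum of $\sum_i\mu(B(x_i,r_i))/r_i$
over countable covers of $A$ by balls with $r_i\le R$. The Hausdorff measure of codimension
one is $\mathcal H(A):=\lim_{R\to 0}\mathcal H_R(A)$.

The \emph{upper density} of a set $E$ at a point $x$ is
\[
\limsup_{r\to 0}\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))},
\]
and $E$ has \emph{density zero} at $x$ if this number is $0$. The approximate limit
$u^{\vee}(x)$ of a function $u$ is the infimum of those $t$ for which $\{u>t\}$ has density zero
at $x$, and $u^{\wedge}:=-(-u)^{\vee}$. Thus
\begin{equation}\label{eq:zero}
u^{\wedge}(x)=u^{\vee}(x)=0\iff \{|u|>t\}\textrm{ has density zero at $x$ for all }t>0.
\end{equation}
The support $\supp u$ is the complement of the largest open set in which $u=0$ $\mu$-a.e.

A Borel function $g\ge 0$ is an upper gradient of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$
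whenever $\gamma$ is a nonconstant rectifiable curve from $x$ to $y$. We assume the
$(1,1)$-Poincar\'e inequality: there are $C_P,\lambda\ge 1$ such that
\[
\frac{1}{\mu(B)}\int_B|u-u_B|\,d\mu\le \frac{C_P\,r}{\mu(\lambda B)}\int_{\lambda B}g\,d\mu
\]
for all balls $B=B(x,r)$, all $u\in L^1_{\loc}(X)$ and all upper gradients $g$ of $u$, where
$u_B$ is the mean of $u$ over $B$.
For a locally Lipschitz function $f$, we denote by $g_f$ its minimal $1$-weak upper gradient.
Almost everywhere, $g_f$ is at most the Lipschitz constant of $f$, it vanishes on any level set
of $f$, and $g_{\max\{f,h\}}\le\max\{g_f,g_h\}$; see \cite[Corollaries 2.20 and 2.21]{BB}.

Following Miranda \cite{M}, the total variation of $u\in L^1_{\loc}(X)$ in an open set $\Om$ is
\[
\|Du\|(\Om):=\inf\,\liminf_{i\to\infty}\int_\Om g_{f_i}\,d\mu,
\]
the infimum being over sequences of locally Lipschitz functions $f_i\to u$ in $L^1_{\loc}(\Om)$.
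For other sets one takes the infimum over open supersets. The space $\BV(X)$ consists of the
$u$ for which $\|u\|_{\BV(X)}:=\|u\|_{L^1(X)}+\|Du\|(X)$ is finite. For such $u$, $\|Du\|$ is a
finite Radon measure \cite[Theorem 3.4]{M}. We write $P(E,\cdot):=\|D\chi_E\|$.

It is immediate from the definition that $u\mapsto\|Du\|(X)$ is subadditive, is lower
semicontinuous under $L^1$-convergence, and does not increase when $u$ is composed with a
$1$-Lipschitz function on $\R$. For $u\in\BV(X)$ we have the coarea formula
\cite[Proposition 4.2]{M}
\begin{equation}\label{eq:coarea}
\|Du\|(X)=\int_{-\infty}^{\infty}P(\{u>t\},X)\,dt,
\end{equation}
and, for Lipschitz $\eta\colon X\to[0,1]$, the product rule \cite[Lemma 3.2]{HKLS}
\begin{equation}\label{eq:product}
\|D(\eta u)\|(X)\le\int_X\eta\,d\|Du\|+\int_X|u|\,g_\eta\,d\mu.
\end{equation}

The Poincar\'e inequality will be used only in the following form. If $u\in\BV(X)$ and
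$B=B(x,r)$, then
\begin{equation}\label{eq:half}
\mu(B\cap\{u\neq 0\})\le\frac{\mu(B)}{2}\quad\Longrightarrow\quad
\int_B|u|\,d\mu\le 2C_P\,r\,\|Du\|(\lambda B).
\end{equation}
Indeed, the Poincar\'e inequality for the approximating functions $f_i$ gives
$\int_B|u-u_B|\,d\mu\le C_P r\|Du\|(\lambda B)$. Integrating $|u|\le|u-u_B|+|u_B|$ over
$B\cap\{u\ne 0\}$, we get $\int_B|u|\,d\mu\le C_P r\|Du\|(\lambda B)+\frac12\int_B|u|\,d\mu$.

\section{BV functions with zero boundary values}

In this section we prove two lemmas and then the approximation theorem.
The first lemma says that the constant in \eqref{eq:half} becomes small at a point of density zero.

\begin{lemma}\label{lem:local}
Let $v\in\BV(X)$, suppose that $\{v\neq 0\}$ has density zero at $x$, and let $\eps>0$.
Then for all sufficiently small $r>0$,
\[
\frac1r\int_{B(x,r)}|v|\,d\mu\le\eps\,\|Dv\|(B(x,2r)).
\]
\end{lemma}

\begin{proof}
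Fix $0<\tau<1/\lambda$. Given $r>0$, take a maximal set of points $y_j\in B(x,r)$ with mutual
distances at least $\tau r$, and put $B_j:=B(y_j,\tau r)$. These balls cover $B(x,r)$, and
$\lambda B_j\subset B(x,2r)$. By doubling, each point lies in at most $M$ of the balls
$\lambda B_j$, where $M$ depends only on $C_d$ and $\lambda$.

Doubling also gives $\mu(B_j)\ge c\,\mu(B(x,2r))$ with $c=c(C_d,\tau)>0$. For small $r$ we have
$\mu(B(x,2r)\cap\{v\ne0\})\le \frac c2\,\mu(B(x,2r))$, so \eqref{eq:half} applies in every $B_j$.
Summing over $j$,
\[
\int_{B(x,r)}|v|\,d\mu\le 2C_PM\tau r\,\|Dv\|(B(x,2r)).
\]
The claim follows if $\tau$ is chosen so that $2C_PM\tau\le\eps$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $v\in\BV(X)$ be bounded, and let $A\subset X$ be a bounded set such that $\{v\ne 0\}$ has
density zero at $\mathcal H$-a.e.\ point of $A$. Then for every $\delta>0$, the set $A$ has a
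countable cover by balls $B_i=B(x_i,r_i)$ with $r_i\le 1$ and
\begin{equation}\label{eq:cover}
\sum_i\frac{1}{r_i}\int_{2B_i}|v|\,d\mu<\delta.
\end{equation}
\end{lemma}

\begin{proof}
The sum in \eqref{eq:cover} is at most $C_d\|v\|_{L^\infty(X)}\sum_i\mu(B_i)/r_i$. Hence a set of
$\mathcal H$-measure zero has covers for which it is arbitrarily small, and we may assume that
$\{v\ne0\}$ has density zero at every point of $A$.

Let $\nu:=\mu+\|Dv\|$. For each $x\in X$ there are arbitrarily small $r>0$ with
\[
\nu(B(x,4r))\le 2C_d^5\,\nu(B(x,r/5)).
\]
Otherwise, since $\mu(B(x,4r))\le C_d^5\,\mu(B(x,r/5))$, the finite quotient
$h(r):=\nu(B(x,r))/\mu(B(x,r))$ would satisfy $h(r/20)\le h(r)/2$ for all small $r$.
Iterating this contradicts $h\ge1$.

Let $\eps>0$. By the above and Lemma \ref{lem:local}, each $x\in A$ is the center of a ball $B$
of radius $r\le 1$ such that
\[
\frac1r\int_{2B}|v|\,d\mu\le\eps\,\nu(\tfrac15B).
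\]
By the $5$-covering lemma, countably many of these balls $B_i$ cover $A$ while the balls
$\frac15B_i$ are disjoint. The sum in \eqref{eq:cover} is then at most
$\eps\,\nu(\{\dist(\cdot,A)<1\})$. As $A$ is bounded, this is less than $\delta$ for small $\eps$.
\end{proof}

The following class was introduced in \cite[Definition 3.11]{L}. As in that paper, we regard its
elements as functions on all of $X$.

\begin{definition}
For $D\subset X$, the class $\BV_0(D)$ consists of those $u\in\BV(X)$ that satisfy
$u^{\wedge}=u^{\vee}=0$ at $\mathcal H$-a.e.\ point of $X\setminus D$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.16]{L}}]\label{thm:main}
For any set $D\subset X$ and any $u\in\BV(X)$, these two conditions are equivalent:
\begin{enumerate}[{(1)}]
\item $u\in\BV_0(D)$.
\item $\|u-u_k\|_{\BV(X)}\to0$ for some functions $u_k\in\BV(X)$ whose supports are compact
subsets of $D$.
\end{enumerate}
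\end{theorem}

\begin{proof}
\hfill\\
\noindent$(1)\implies(2)$:
We begin by truncating. For $j\in\N$, let
\[
w_j:=\sgn(u)\min\{(|u|-1/j)_+,\,j\}.
\]
Then $w_j\to u$ in $L^1(X)$, and the coarea formula \eqref{eq:coarea} gives
\[
\|D(u-w_j)\|(X)=\int_{\{|t|<1/j\}\cup\{|t|>j+1/j\}}P(\{u>t\},X)\,dt\to0.
\]
Fix $x_0\in X$ and put $\zeta_R:=(1-\dist(\cdot,B(x_0,R)))_+$. By \eqref{eq:product} with
$\eta=1-\zeta_R$, we have $\zeta_Rw_j\to w_j$ in $\BV(X)$ as $R\to\infty$.
So it suffices to approximate $v:=\zeta_Rw_j$ for fixed $j$ and $R$.
This function is bounded and has compact support. Since $\{v\ne0\}\subset\{|u|>1/j\}$,
\eqref{eq:zero} shows that $\{v\ne0\}$ has density zero at $\mathcal H$-a.e.\ point of
$X\setminus D$.

Given $\delta>0$, cover $A:=\supp v\setminus D$ by balls $B_i$ as in Lemma \ref{lem:cover}.
(If $A$ is empty, there is nothing to prove.) Define
\[
\eta_n:=\max_{i\le n}\left(1-\frac{\dist(\cdot,B_i)}{r_i}\right)_+,\qquad
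\eta:=\lim_{n\to\infty}\eta_n,\qquad v_\delta:=(1-\eta)v.
\]
The function $v_\delta$ vanishes in the open set $\bigcup_iB_i\supset A$. Hence $\supp v_\delta$
is a closed subset of $\supp v$ that misses $A$, and so it is a compact subset of $D$.
Since $\eta=0$ outside $\bigcup_i2B_i$ and $r_i\le1$, \eqref{eq:cover} gives
$\|v-v_\delta\|_{L^1(X)}<\delta$.

Each $\eta_n$ is Lipschitz, with $g_{1-\eta_n}=g_{\eta_n}\le\sum_ir_i^{-1}\chi_{2B_i}$ a.e.
We apply \eqref{eq:product} to $\eta_n$ and to $1-\eta_n$, add the two inequalities, and use
\eqref{eq:cover}:
\[
\|D(\eta_nv)\|(X)+\|D((1-\eta_n)v)\|(X)\le\|Dv\|(X)+2\delta.
\]
As $n\to\infty$ we have $\eta_nv\to\eta v=v-v_\delta$ in $L^1(X)$, so lower semicontinuity yields
\[
\|D(v-v_\delta)\|(X)+\|Dv_\delta\|(X)\le\|Dv\|(X)+2\delta.
\]
Now let $\delta\to0$. Since $v_\delta\to v$ in $L^1(X)$, lower semicontinuity applies once more:
\[
\limsup_{\delta\to0}\|D(v-v_\delta)\|(X)\le\|Dv\|(X)-\liminf_{\delta\to0}\|Dv_\delta\|(X)\le0.
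\]
Thus $v_\delta\to v$ in $\BV(X)$.

\medskip
\noindent$(2)\implies(1)$:
Fix $t>0$, $0<\theta<1/2$ and a ball $B_0$. Let $A$ be the set of points of $B_0\setminus D$ at
which $\{|u|>t\}$ has upper density greater than $\theta$. By \eqref{eq:zero}, countably many sets
of this form cover the part of $X\setminus D$ where $u^{\wedge}=u^{\vee}=0$ fails.
It is therefore enough to show that $\mathcal H(A)=0$.

Apply Cavalieri's principle and \eqref{eq:coarea} to $|u-u_k|$. We obtain levels $s_k\in(0,t)$
for which the sets $E_k:=\{|u-u_k|>s_k\}$ satisfy
\[
\mu(E_k)+P(E_k,X)\le t^{-1}\|u-u_k\|_{\BV(X)}\to0.
\]
Fix $R>0$. By doubling, $m:=\inf_{x\in B_0}\mu(B(x,R))>0$. Let $k$ be so large that
$\mu(E_k)\le\theta m$. For $x\in A$, consider
\[
\sigma(r):=\frac{\mu(E_k\cap B(x,r))}{\mu(B(x,r))}.
\]
We have $\sigma(r)\le\theta$ for all $r\ge R$. On the other hand, $x\notin\supp u_k$, so near $x$
the set $E_k$ contains almost all of $\{|u|>t\}$. Hence $\sigma>\theta$ at some radius.
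Doubling that radius repeatedly, we reach $r=r_x<2R$ with $\sigma(r/2)>\theta\ge\sigma(r)$.
Then \eqref{eq:half}, applied to $\chi_{E_k}$, gives
\[
\frac{\theta}{C_d}\,\mu(B(x,r_x))\le\mu(E_k\cap B(x,r_x))\le2C_P\,r_x\,P(E_k,B(x,\lambda r_x)).
\]
By the $5$-covering lemma, there are points $x_i\in A$ such that, with $r_i:=r_{x_i}$, the balls
$B(x_i,\lambda r_i)$ are disjoint and the balls $B(x_i,5\lambda r_i)$ cover $A$.
Hence, with $C=C(C_d,C_P,\lambda)$,
\[
\mathcal H_{10\lambda R}(A)\le\sum_i\frac{\mu(B(x_i,5\lambda r_i))}{5\lambda r_i}
\le\frac C\theta\sum_iP(E_k,B(x_i,\lambda r_i))\le\frac C\theta\,P(E_k,X).
\]
Letting $k\to\infty$ and then $R\to0$, we get $\mathcal H(A)=0$.
\end{proof}

\begin{remark}
Several ingredients are borrowed. The initial truncation is the one used in \cite{L}, which follows
\cite[Section 5.4]{BB}. The choice of radii in $(2)\implies(1)$ is the usual proof of Gustin's
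boxing inequality \cite{G}, carried out in metric spaces in \cite{KKST2}.
Estimates like Lemma \ref{lem:local} are familiar consequences of the Sobolev-Poincar\'e
inequality. Selecting doubling balls for a nondoubling measure is also a standard device, see
e.g.\ \cite{T}, and \cite{A} for the related asymptotic doubling of the perimeter.
Our contribution is to replace quasi-semicontinuity by the cover \eqref{eq:cover} and the
lower semicontinuity argument.
\end{remark}

\begin{remark}
The theorem shows that $\BV_0(D)$ is a closed subspace of $\BV(X)$. It also shows that
$\|Du\|(X\setminus D)=0$ for $u\in\BV_0(D)$, because
\[
\|Du\|(X\setminus D)\le\|Du\|(X\setminus\supp u_k)\le\|D(u-u_k)\|(X)\to0.
\]
These are Propositions 3.15 and 3.14 of \cite{L}. If $\mathcal H(N)=0$, then
$\BV_0(X\setminus N)=\BV(X)$, and so $\|Du\|(N)=0$ for every $u\in\BV(X)$. Thus the absolute
continuity of $\|Du\|$ with respect to $\mathcal H$, which is an input to the proof in \cite{L},
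is here a consequence.
\end{remark}

\section{The variational BV-capacity}

We close with an application. For $A\subset D\subset X$, the variational $\BV$-capacity of
\cite[Definition 4.1]{L} is
\[
\rcapa_{\BV}(A,D):=\inf\left\{\|Du\|(X):\,u\in\BV_0(D),\
u^{\wedge}\ge1\ \ \mathcal H\textrm{-a.e.\ on }A\right\}.
\]
In \cite{L}, the next result requires a second use of quasi-semicontinuity. Since
Theorem \ref{thm:main} holds for arbitrary sets, we can instead apply it to $X\setminus A$.

\begin{theorem}[{\cite[Theorem 4.13]{L}}]\label{thm:outer}
If $D\subset X$ and $A\subset\inte D$, then
\[
\rcapa_{\BV}(A,D)=\inf\{\rcapa_{\BV}(V,D):\,V\textrm{ open},\ A\subset V\subset D\}.
\]
\end{theorem}

\begin{proof}
By monotonicity, only ``$\ge$'' needs proof, and only when the left-hand side is finite.
Let $\eps>0$, and let $u$ be admissible for $\rcapa_{\BV}(A,D)$, truncated so that $0\le u\le1$.
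Cover $\inte D$ by countably many balls $B_j$ for which there are Lipschitz functions
$\varphi_j\colon X\to[0,1]$ with compact support in $D$ and $\varphi_j=1$ on $B_j$.

By \eqref{eq:product} and \eqref{eq:zero}, the function $f_j:=\varphi_j(1-u)$ belongs to
$\BV_0(X\setminus A)$. Theorem \ref{thm:main} gives $h_j\in\BV(X)$, as close to $f_j$ as we wish,
with $A\cap\supp h_j=\emptyset$. By \eqref{eq:product} we can arrange that
$w_j:=\varphi_j|f_j-h_j|$ satisfies $\|w_j\|_{\BV(X)}<2^{-j}\eps$.
The series $w:=\sum_jw_j$ converges in $\BV(X)$ and its partial sums have compact support in $D$.
Hence $w\in\BV_0(D)$, again by Theorem \ref{thm:main}.

In $B_j\setminus\supp h_j$ we have $w_j=1-u$ a.e. Thus $u+w\ge1$ a.e.\ in the open set
$V:=\bigcup_j(B_j\setminus\supp h_j)$, and so $(u+w)^{\wedge}\ge1$ on $V$.
Moreover $A\subset V\subset D$, and
\[
\rcapa_{\BV}(V,D)\le\|D(u+w)\|(X)\le\|Du\|(X)+\eps.
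\]
Taking the infimum over $u$ and $\eps$ finishes the proof.
\end{proof}

\end{document}
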